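\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}
\title{Irreducible modules for the small $N=4$ superconformal vertex algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
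\maketitle

\section*{Introduction}

The irreducible modules of the simple Virasoro, Neveu--Schwarz and $N=2$ vertex algebras were determined in \cite{W}, \cite{A1} and \cite{A2}. For $N=2$, Eholzer and Gaberdiel \cite{EG} had shown that only the unitary minimal models are rational. Adamovi\'c \cite{A2} then found that at the other admissible central charges the modules form finitely many curves and finitely many points.

For the small $N=4$ algebra, the symmetry algebra of K3 sigma models, the same problem has remained open. Write $V_c$ for the universal vertex algebra and $L_c$ for its simple quotient. As far as we know, the irreducible modules of a nontrivial proper quotient $L_c$ have been found only for $c\in6\N$ \cite{AKMP}, for $c=-9$ \cite{A3}, and for $c=-3$ \cite{FRR}. Gorelik and Kac \cite{GK1,GK2} studied when $V_c$ is simple, and left open the values $c=-6,-12,-18$.

We classify the irreducible $L_c$--modules and compute the associated variety of $L_c$ for every $c\ne-6$. The critical value $c=-6$ is not accessible to our method. The answer singles out a minimal series $c=-6\pm6/q$. In contrast with $N=2$, its nontrivial members are all non-unitary.

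As in \cite{A2}, we avoid formulas for singular vectors and reduce the problem to the theorem of Adamovi\'c and Milas \cite{AM} on $\widehat{sl}_2$. The link is now the affine superalgebra of $psl(2|2)$. We move its modules by spectral flow and by a twisting functor until admissibility can be read off from the highest weight. Functors of this kind were applied to admissible modules of superalgebras by Gorelik and Serganova \cite{GS} (see also \cite{GK3}). The passage to $L_c$ uses quantum reduction \cite{KRW,KW2,Ar1}, together with an adaptation of Arakawa's argument \cite{Ar2,Ar3} that reduction commutes with Zhu's functor for Lie algebras.

To state the results, put $\N=\{1,2,\dots\}$. For $k=p/q$ with coprime $p,q\in\N$, set
\[
S^k=\{r-sk \mid r,s\in\Z,\ 1\le r\le p-1,\ 0\le s\le q-1\}.
\]
Let $P^k$ be the set of the $2q^2$ pairs
\[
\bigl(\pm(i+uk),\ \pm(i+vk)\bigr),\qquad i\in\{0,1\},\quad 0\le v<u\le q,\quad u-v\ \text{odd}.
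\]
Here $u,v$ are integers and the signs are independent, except that the first is $+$ if $u=q$ and the second is $+$ if $v=0$. Put
\[
Z^k=(S^k\times\C)\cup P^k,\qquad
\Delta_t(x,y)=\frac{y^2-x^2}{4t}+\frac{t-2}{4}.
\]
Let $L_{y,\Delta,c}$ be the irreducible highest weight $V_c$--module with $sl_2$--weight $y-1$ and conformal weight $\Delta$.

\begin{theorem}\label{main}
Let $c=6(t-1)$ with $t\ne0$.
\begin{enumerate}
\item[(1)] If $t\notin\Q$ or $-t\in\N$, then $L_c=V_c$.
\item[(2)] Otherwise let $k=|t|=p/q$. Then $L_{y,\Delta,c}$ is an $L_c$--module if and only if $\Delta=\Delta_t(x,y)$ for some $x\notin\N$ such that
\[
(y,x)\in Z^k\ \text{ if } t>0,\qquad (x,y)\in Z^k\ \text{ if } t<0 .
\]
\end{enumerate}
\end{theorem}

For $t>0$ the highest weights form $(p-1)q$ lines and $q^2$ isolated points. For $t<0$ they form $(p-1)(q-1)/2$ parabolas and $q(q-1)$ isolated points. This list also determines the irreducible modules which are not of highest weight (Proposition \ref{duflo}).

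The associated variety $X_{L_c}$ lies in $sl_2^*\times\C$, with coordinates $(\xi,L)$. Let $Q(\xi)=h^2+4ef$, and let $\cN=\{Q=0\}$ be the nilpotent cone. Put $\cN_q=\cN$ for $q\ge2$ and $\cN_1=\{0\}$.

\begin{theorem}\label{variety}
In case (2) of Theorem \ref{main},
\[
X_{L_c}=\begin{cases}
\cN_q\times\{0\}, & p=1,\\
\cN_q\times\C, & p\ge2,\ t>0,\\
\{4tL=Q(\xi)\}, & p\ge2,\ t<0 .
\end{cases}
\]
For $c\ne0,-6$ the following are equivalent:
\begin{enumerate}
\item[(a)] $L_c$ has finitely many irreducible highest weight modules;
\item[(b)] $L_c$ is quasi-lisse, i.e.\ $X_{L_c}$ has finitely many symplectic leaves;
\item[(c)] $c=-6\pm6/q$ for an integer $q\ge2$.
\end{enumerate}
\end{theorem}

\section{The small $N=4$ superconformal vertex algebra}

This section fixes notation and reduces the problem to highest weight modules.

The vertex superalgebra $V_c$ is freely generated by a Virasoro field $L$, by $sl_2$--currents of level $c/6$, and by four odd primary fields of weight $3/2$ which form two doublets. Their brackets are listed in \cite[Section 8.4]{KW2}. By a module we mean a $\frac12\Z_{\ge0}$--graded module in the Neveu--Schwarz sector.

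Let $E(y)$ be the irreducible $sl_2$--module of highest weight $y-1$. It is finite-dimensional exactly when $y\in\N$. The Casimir element $\Omega=(h+1)^2+4fe$ acts on it by $y^2$. If $y\notin\N$, then $\Ann E(y)$ is generated by $\Omega-y^2$.

Zhu's algebra of $V_c$ is $A(V_c)=U(sl_2)\otimes\C[L]$, and $L_{y,\Delta,c}$ is the irreducible module with top level $E(y)$ on which $L_0=\Delta$.

\begin{proposition}\label{duflo}
The irreducible $L_c$--modules correspond bijectively, up to parity, to the pairs $(E,\Delta)$ with the following property: $E$ is an irreducible $sl_2$--module, and $\Ann E=\Ann E(y)$ for some $y$ such that $L_{y,\Delta,c}$ is an $L_c$--module.
\end{proposition}

\begin{proof}
They correspond to the irreducible modules of the quotient $A(L_c)$ of $A(V_c)$ \cite{Z,KWn}. Whether $(E,\Delta)$ factors through this quotient depends only on its annihilator. Every primitive ideal of $U(sl_2)$ is of the form $\Ann E(y)$.
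\end{proof}

\section{Admissible modules for $\widehat{sl}_2$}

Here we collect the facts about $\widehat{sl}_2$ that will be used. In Sections 2--4 we fix $k=p/q>0$ and put $P=p+2q=q(k+2)$.

Let $\hat E(a)$ be the irreducible $\widehat{sl}_2$--module of level $k$ with top level $E(a)$. Set
\[
\mathcal A=\{r-s(k+2)\mid r,s\in\Z,\ 1\le r\le P-1,\ 0\le s\le q-1\}.
\]

\begin{theorem}[\cite{AM}, {\cite[Theorem 4.1]{KW1}}]\label{am}
A module of level $k$ in the category $\cO$ is a module for the simple vertex algebra $L_k(sl_2)$ if and only if all its irreducible subquotients are of the form $\hat E(a)$ with $a\in\mathcal A$.
\end{theorem}

We call direct sums of such modules \emph{admissible}. Note that
\begin{equation}\label{sym}
a\in\mathcal A\iff k+2-a\in\mathcal A,\qquad
a\in\mathcal A\setminus\Z\iff-a\in\mathcal A\setminus\Z .
\end{equation}
The associated variety of $L_k(sl_2)$ is $\cN_q$ \cite{Ar2}. The universal vertex algebra $V^\ell(sl_2)$ is simple if $1/(\ell+2)\in\N$. For $\ell\in\Z_{\ge0}$ its only nonzero proper ideal is generated by $e_{-1}^{\ell+1}\one$ \cite{GK1,GK2}.

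Next we recall the twisting functor (cf.\ \cite{GS}). Let $\mathfrak l$ be a Lie superalgebra which contains $sl_2$ and is locally finite under its adjoint action. Let $w=\exp(\ad e)\exp(-\ad f)\exp(\ad e)$. Suppose that $M$ is an $\mathfrak l$--module on which $e$ is locally nilpotent and $h$ is diagonalizable with no integer eigenvalue. Let $M_f$ be its Ore localization at $f$. Define $TM$ to be $M_f/M$ with the action twisted by $w$.

\begin{lemma}\label{twist}
The functor $T$ is exact and commutes with restriction to subalgebras containing $sl_2$. It sends $E(a)$ to $E(-a)$, and it induces a bijection between the submodules of $M$ and those of $TM$.
\end{lemma}

\begin{proof}
Over $sl_2$ we have $M=\bigoplus_{a\notin\Z}E(a)\otimes U_a$. The quotient $E(a)_f/E(a)$ is irreducible of lowest weight $a+1$. This gives all claims except that every submodule $M'$ of $M_f/M$ comes from $M$.

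Such an $M'$ is given by subspaces $U'_a\subset U_a$. Consider the $m\in M_f$ such that $f^{-n}m$ maps into $M'$ for all $n\ge0$. They form the subspace $\bigoplus E(a)_f\otimes U'_a$. It is an $\mathfrak l$--submodule because $\ad f$ is locally nilpotent. Its intersection with $M$ is the required submodule.
\end{proof}

In particular, $T\hat E(a)=\hat E(-a)$ for $a\notin\Z$.

\section{Twisted modules for the affine superalgebra of $psl(2|2)$}

In this section we find the highest weight modules which are admissible over one of the two $\widehat{sl}_2$ subalgebras.

Let $\g=psl(2|2)$. Its even part is $\g_{\bar0}=\fa\oplus\fb$, where both summands are copies of $sl_2$. The odd part consists of two copies of $\C^2\otimes\C^2$. We record a weight by its values $(\mu,\nu)$ on $h_\fa,h_\fb$. We normalize the invariant form by $(h_\fa|h_\fa)=2=-(h_\fb|h_\fb)$. In $V^k=V^k(\g)$, the currents of $\fa$ then have level $\ell_\fa=k$ and those of $\fb$ have level $\ell_\fb=-k$.

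Let $\hat\g^\sigma$ be the twisted affinization at level $k$, in which the odd currents have modes in $\frac12+\Z$. Its smooth modules are the parity-twisted $V^k$--modules, and the corresponding Zhu algebra is $U(\g_{\bar0})$. Let $L(a,b)$ be the irreducible $\hat\g^\sigma$--module with top level $E(a)\otimes E(b)$. Over $\hat\fa$ it is a direct sum of modules in $\cO$. We call it admissible if it is admissible over $\hat\fa$.

For $x\in\g$ of weight $(\mu,\nu)$ put
\begin{align*}
\tau_\fa(x_n)&=(w_\fa x)_{n+\mu/2}+\tfrac k2(h_\fa|x)\delta_{n,0},\\
\tau_\fb(x_n)&=(w_\fb x)_{n+\nu/2}+\tfrac k2(h_\fb|x)\delta_{n,0}.
\end{align*}
Each of these spectral flows interchanges $\hat\g$ and $\hat\g^\sigma$, so $\tau=\tau_\fa\tau_\fb$ is an automorphism of $\hat\g^\sigma$. We use the same letters for the pullbacks of modules. These are given by Li's $\Delta$--operators \cite{L1} and by inner automorphisms, so they preserve the property of being annihilated by a given ideal of $V^k$. On $\hat\fa$--modules, $\tau\hat E(a)=\hat E(k+2-a)$.

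For $\{\fs,\fs'\}=\{\fa,\fb\}$, let $B_\fs$ be the Borel subalgebra of $\g$ which contains $e_\fa,e_\fb$ and the odd vectors of $h_\fs$--weight $1$. Let $L_\fs(\lambda)$ be the irreducible $\hat\g$--module with $B_\fs$--highest weight $\lambda$. The map $\tau_\fs$ identifies the two affine Borel subalgebras. Hence $\tau_\fs L_\fs(\lambda)$ is the twisted module with parameters
\begin{equation}\label{half}
\ell_\fs-\lambda(h_\fs)+1\ \text{ for }\fs,\qquad \lambda(h_{\fs'})+1\ \text{ for }\fs' .
\end{equation}

\begin{lemma}\label{flow}
We have $\tau L(a,b)=L(k-a,-k-b)$ if $b\ne a-k$, and $\tau L(a,b)=L(k-a+2,-k-b+2)$ if $b=a-k$.
\end{lemma}

\begin{proof}
The grading $\deg x_n=n+(\mu+\nu)/4$ is preserved by $\tau$. The elements of positive degree kill the highest weight vector $v$ of $L(a,b)$.

The subalgebra of degree zero is spanned by the Cartan subalgebra, two odd modes $\psi^1,\psi^2$ of weight $(1,1)$ with $n=-\frac12$, and two odd modes $\psi_1,\psi_2$ of weight $(-1,-1)$ with $n=\frac12$. In dual bases,
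\[
[\psi_i,\psi^j]=\tfrac12\delta_{ij}(k-h_\fa+h_\fb).
\]
The vector $v$ generates an irreducible module over this subalgebra. It is $\C v$ if $k-a+b=0$, and is a four-dimensional Clifford module otherwise.

Since $\tau$ interchanges the spans of the $\psi_i$ and of the $\psi^i$, the highest weight vector of $\tau L(a,b)$ is $v$ in the first case and $\psi^1\psi^2v$ in the second. Reading off the weights gives the result.
\end{proof}

\begin{proposition}\label{adm}
The module $L(a,b)$ is admissible if and only if $(a,b)\in Z^k$.
\end{proposition}

\begin{proof}
Both conditions imply $a\in\Z-sk$ for a unique $s\in\{0,\dots,q-1\}$. We call $s$ the type of the module.

For $s\le q-2$ the functor $\phi=T\tau$, with $T$ taken for $\fa$, maps the irreducible modules of type $s$ bijectively onto those of type $s+1$. By Lemma \ref{twist} and (\ref{sym}), $\phi M$ is admissible if and only if $M$ is. On parameters,
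\begin{equation}\label{phi}
\phi(a,b)=\begin{cases}(a-k,\ -k-b), & b\ne a-k,\\ (a-k-2,\ 2-a), & b=a-k.\end{cases}
\end{equation}
Start from $(a_0,b_0)$ with $a_0=r\in\Z$, and define $(a_j,b_j)$ for $j\le q$ by iterating (\ref{phi}). Call $j\in\{0,\dots,q-1\}$ \emph{exceptional} if $b_j=a_j-k$. Let $m$ be the number of exceptional indices.

\emph{Step 1: $m\le1$.} Suppose that $j<n$ are consecutive exceptional indices. We have $b_{j+1}=-a_{j+1}-k$. If $n=j+2+2l$, then $a_n-b_n-k=-(2l+2)k\ne0$. If $n=j+1+2l$, then
\[
\tfrac12(a_n-b_n-k)=a_{j+1}-lk\in\Z-(j+1+l)k .
\]
This is nonzero because $1\le j+1+l\le q-1$. Both cases contradict the choice of $n$.

\emph{Step 2: $M=L(r,b_0)$ is admissible if and only if $1\le r\le p-1+2m$.} The first parameter of $M'=\tau\phi^{q-1}M$ is $-a_q=p-r+2m$. If $M$ is admissible, then so is $M'$. Since $\mathcal A\cap\Z\subset\N$, both inequalities follow.

Conversely, the inequalities say that $\fa$ acts locally finitely on both $M$ and $M'$. A subquotient $\hat E(a')$ of $M$ gives the subquotient $\hat E(P-a')$ of $M'$. Hence $a'$ and $P-a'$ both lie in $\N$, and so $a'\in\mathcal A$.

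\emph{Step 3.} Every pair of type $s$ is $(a_s,b_s)$ for a unique starting point. Write $a_s=r'-sk$. Then $r'=r-2$ if some $j<s$ is exceptional, and $r'=r$ otherwise. By Steps 1 and 2, the pair is admissible in exactly three cases:
\begin{enumerate}
\item[(i)] $1\le r'\le p-1$;
\item[(ii)] $r'=p+i$ with $i\in\{0,1\}$, and some $j\ge s$ is exceptional;
\item[(iii)] $r'=-i$ with $i\in\{0,1\}$, and some $j<s$ is exceptional.
\end{enumerate}
Case (i) gives $S^k\times\C$.

In case (ii), $a_s=i+(q-s)k$ and $b_j=i+(q-j-1)k$. Thus $b_s=i+(q-j-1)k$ if $j-s$ is even, and $b_s=-(i+(q-j)k)$ if $j-s$ is odd. These are the points of $P^k$ with first sign $+$ and $u=q-s$.

In case (iii), $a_s=-(i+sk)$ and $b_{j+1}=i+jk$. Thus $b_s=i+jk$ if $s-j$ is odd, and $b_s=-(i+(j+1)k)$ if $s-j$ is even. These are the points of $P^k$ with first sign $-$ and $u=s$.
\end{proof}

\section{Ideals of the vertex superalgebra $V^k(psl(2|2))$}

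We now show that admissibility is the only condition imposed by the simple quotient $L_k(\g)$, and we compute its associated variety. Let $I\subset V^k$ be the ideal generated by the maximal ideal of $V^k(\fa)$.

\begin{theorem}\label{max}
We have $V^k/I=L_k(\g)$. Hence $L(a,b)$ is a twisted $L_k(\g)$--module if and only if $(a,b)\in Z^k$.
\end{theorem}

\begin{proof}
Write $B_\fb$--highest weights as $\lambda=(a-1,b'+1)$. For this Borel subalgebra $\rho=(1,-1)$, so $\lambda+\rho=(a,b')$. The top level of $L_\fb(\lambda)$ has Sugawara weight $(a^2-b'^2)/4k$.

By (\ref{half}), $\tau_\fb L_\fb(\lambda)=L(a,-k-b')$, and $\tau_\fb$ does not change the action of $\hat\fa$. The vacuum has $(a,b')=(1,-1)$, and $(1,1-k)\in Z^k$. So $I$ is proper by Proposition \ref{adm}.

We claim that every irreducible subquotient of $V^k$ satisfies
\begin{equation}\label{link}
a,b'\in\Z,\qquad a\equiv\pm b'\pmod{2p}.
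\end{equation}
View $V^k$ as a module over the Kac--Moody superalgebra $A(1,1)^{(1)}$, with the centre of $sl(2|2)$ acting by zero. We use the Kac--Kazhdan criterion (\cite{KK}; for superalgebras see \cite{GK1}). It says that the highest weight of a subquotient is reached from the vacuum by steps $\lambda\mapsto\lambda-n\gamma$. Here $\gamma$ is a positive root, $n\in\N$, $2(\lambda+\rho|\gamma)=n(\gamma|\gamma)$, and $n=1$ if $\gamma$ is odd. We check that each step preserves (\ref{link}).

Imaginary roots do not occur, since $k\ne0$. For an even root $j\delta\pm\alpha$, integrality of $n$ forces $jk\in\Z$, hence $jk\in p\Z$. Such a step changes the sign of $a$ or of $b'$ modulo $2p$. For an odd root $j\delta+(\mu,\nu)$ the condition is $\mu a-\nu b'=-2jk$. The left side is even, so again $jk\in p\Z$. The step leaves $\mu a-\nu b'\in2p\Z$ unchanged. This proves (\ref{link}).

Suppose that $V^k/I$ is not simple. The lowest graded piece of its maximal ideal is a finite-dimensional $\g$--module of positive conformal weight. It yields an admissible subquotient with $a\ge1$, $b'\ge-1$ and $a>|b'|$. By (\ref{link}), $a+|b'|\ge2p$ and $a-|b'|\ge2$. Thus $a\ge p+1$.

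Proposition \ref{adm} now forces $a=p+1$ and $-k-b'=\pm(1+vk)$, where $0\le v<q$ and $q-v$ is odd. The sign $+$ gives $b'<-1$, which is impossible. The sign $-$ requires $v\ge1$ and gives $b'=1+(v-1)k$. This is an integer only for $v=1$. Then $q$ is even, so $a=p+1$ is even, while $b'=1$. This contradicts (\ref{link}).
\end{proof}

For an ideal $J\subset V^k$, let $Z(J)$ be the set of $(a,b)$ such that $J$ kills $L(a,b)$. Equivalently, the image $[J]\subset U(\g_{\bar0})$ of $J$ kills $E(a)\otimes E(b)$. This set is Zariski closed.

Let $X(J)\subset\fa^*\times\fb^*$ be the associated variety of $V^k/J$. It is closed, conic and stable under $SL_2\times SL_2$. It contains the associated variety of $[J]$.

The next lemma is obtained by expanding $V^k$ around a large semisimple element of $\fb$. It plays the role of the Wakimoto criterion for semisimple points in \cite{ADS}.

\begin{lemma}\label{contr}
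Let $J\ne0$ be an ideal of $V^k$.
\begin{enumerate}
\item[(1)] If $p=1$, then $X(J)$ contains no point $(0,\eta)$ with $\eta\notin\cN$.
\item[(2)] If $q=1$, then $X(J)$ does not contain $\cN\times\fb^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h=h_\fb$, and let $\mathfrak m\subset\g$ be the sum of the nonzero eigenspaces of $\ad h$. In $V^k[\ep^{\pm1}]$ put
\[
\tilde x=x\ \ (x\in\fa),\qquad \tilde h=h-\ep^{-2}\one,\qquad \tilde x=\ep x\ \ (x\in\mathfrak m).
\]
The $\lambda$--brackets of these fields are $\C[\ep]$--linear combinations of the same fields and of $\one$. For $x,y\in\mathfrak m$,
\[
[\tilde x_\lambda\tilde y]\equiv-\tfrac12([x,y]\,|\,h)\one\pmod\ep,
\]
and this pairing is nondegenerate. The PBW monomials in the new fields are therefore a basis of a $\C[\ep]$--subalgebra $\tilde V$, with $\tilde V[\ep^{-1}]=V^k[\ep^{\pm1}]$.

In $\tilde V/\ep\tilde V$ the space $\mathfrak m$ generates one $\beta\gamma$--system and eight free fermions. The $\beta\gamma$--system has $h$--charges $\pm2$. The fermions have $h$--charges $\pm1$ and form four $\fa$--doublets. Their bilinears realize $\fa$ at level $2$ and $h$ at level $4-4=0$. Subtracting these bilinears from the currents gives
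\[
\tilde V/\ep\tilde V\cong V^{k-2}(sl_2)\otimes F .
\]
Here $F$ is the tensor product of these free fields with a Heisenberg algebra of level $-2k\ne0$.

The image of $J[\ep^{\pm1}]\cap\tilde V$ in this quotient is a nonzero ideal. Applying annihilation operators of $F$, we see that it contains a nonzero ideal of $V^{k-2}(sl_2)$. By Section 2 it contains $e_{-1}^n\one$, where $n=0$ if $p=1$, and $n=k-1$ if $q=1$. Choose a lift $v\in J[\ep^{\pm1}]\cap\tilde V$.

Evaluate the class of $v$ in $S(\g)[\ep^{\pm1}]$ at the point with $\fa$--component $\xi$, with $h=\ep^{-2}$, and with all other coordinates zero. The field $\tilde h$ and the fields from $\mathfrak m$ vanish there. So the value lies in $e(\xi)^n+\ep\C[\ep]$.

If $e(\xi)^n\ne0$, it follows that $X(J)$ does not contain the line $\{\xi\}\times\C h^*$. For (1) take $\xi=0$ and use that $X(J)$ is conic and invariant. For (2) take $\xi\in\cN$ with $e(\xi)\ne0$.
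\end{proof}

\begin{proposition}\label{affvar}
We have $X(I)=\cN_q\times\fb^*$ if $p\ge2$, and $X(I)=\cN_q\times\cN$ if $p=1$.
\end{proposition}

\begin{proof}
The definition of $I$ gives $X(I)\subset\cN_q\times\fb^*$. If $(\xi,\eta)\in X(I)$, then $(0,\eta)$ lies in its orbit closure. So for $p=1$ Lemma \ref{contr}(1) gives $\eta\in\cN$.

For the reverse inclusions, note that $Z(I)=Z^k$ contains the line $\{1-(q-1)k\}\times\C$ if $p\ge2$, and the point $(k,0)$ if $p=1$. The annihilators of the corresponding top levels have the stated associated varieties.
\end{proof}

The following statement was proved for $k\ge3$ in \cite{GK2}, by a different method.

\begin{proposition}\label{two}
If $k\in\N$, then $I$ is the only nonzero proper ideal of $V^k$.
\end{proposition}

\begin{proof}
Let $J$ be an ideal which does not contain the generator $(e_\fa)_{-1}^{k+1}\one$ of $I$. This vector is singular for $B_\fa$, of weight $(2k+2,0)$. So $(-k-1,1)\in Z(J)$ by (\ref{half}).

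The set $Z(J)$ is stable under $\tau$. It is also stable under $(a,b)\mapsto(a,-b)$ when $b\notin\N$, since then $\Ann E(b)\subset\Ann E(-b)$. Applying $\tau$ followed by this reflection repeatedly, we obtain from Lemma \ref{flow} the points
\begin{align*}
(-k-1,1)&\mapsto(2k+1,k+1)\mapsto(1-k,2k-1)\\
&\mapsto(2k-1,3k-1)\mapsto(1-k,4k-1)\mapsto\cdots
\end{align*}
Only the second of them satisfies $b=a-k$. Being closed, $Z(J)$ contains the line $\{1-k\}\times\C$. Since $E(1-k)$ is infinite-dimensional, $X(J)\supset\cN\times\fb^*$. Hence $J=0$ by Lemma \ref{contr}(2).
\end{proof}

\section{Modules for $L_c$ from quantum reduction}

This section constructs the modules listed in Theorem \ref{main}. Let $c=6(t-1)$ with $t\in\Q\setminus\{0\}$, and let $k=|t|$. Let $\fs$ be the summand of $\g_{\bar0}$ of level $\ell=-t$, and let $\fs'$ be the other one. Thus $\fs=\fb$ if $t>0$, and $\fs=\fa$ if $t<0$. Let $H$ be the functor of quantum reduction with respect to $\fs$ \cite{KRW}.

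\begin{theorem}[\cite{KW2}, {\cite[Main Theorem]{Ar1}}]\label{red}
We have $H(V^k)=V_c$, and $H$ is exact on the category $\cO$. Let $x$ and $y$ be the two numbers in (\ref{half}). Then $H(L_\fs(\lambda))=0$ if $x\in\N$, and otherwise
\[
H(L_\fs(\lambda))=L_{y,\Delta,c},\qquad
\Delta=\frac{(\lambda(h_\fs)-1)^2-y^2}{4\ell}-\frac{\lambda(h_\fs)}2 .
\]
\end{theorem}

Substituting $\lambda(h_\fs)=\ell-x+1$ gives $\Delta=\Delta_t(x,y)$. We write $L[x,y]$ for the twisted module with parameter $x$ for $\fs$ and $y$ for $\fs'$.

\begin{proposition}\label{exist}
If $-t\in\N$, then $V_c$ is simple. Otherwise $L_c=V_c/H(I)$, and every module listed in Theorem \ref{main}(2) is an $L_c$--module.
\end{proposition}

\begin{proof}
The vacuum has $x=\ell+1$. If $\ell\in\N$, then $H(L_k(\g))=0$, so $V_c=H(I)$. This is irreducible by Proposition \ref{two} and Theorem \ref{red}.

Otherwise $V_c/H(I)=H(L_k(\g))$ is irreducible, so it equals $L_c$. For $(x,y)$ as in Theorem \ref{main}(2), the module $L[x,y]=\tau_\fs L_\fs(\lambda)$ is killed by $I$, by Theorem \ref{max}. Hence $H(L_\fs(\lambda))$ is a module over $H(L_k(\g))$.
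\end{proof}

\section{Classification of irreducible $L_c$--modules}

It remains to show that there are no further modules. For this we lift relations in $U(\g_{\bar0})$ to null vectors of $V_c$, following the approach of \cite{Ar2,Ar3}. We keep the notation of Section 5.

Let $e,h,f$ be the standard basis of $\fs$, and grade $\g=\bigoplus\g_j$ by $\frac12\ad h$. Put $\fn=\g_{1/2}\oplus\C e$. For an ideal $J$, the space $H(J)$ is the cohomology in degree $0$ of the complex $C(J)=J\otimes\cF$. The algebra $\cF$ is generated by ghosts $\varphi_u,\varphi^u$ of degrees $-1,1$, indexed by a basis of $\fn$, and by neutral fermions $\Phi_u$ with $u\in\g_{1/2}$. The constraints are $e+1$ and $u+\Phi_u$.

For $u\in\g_j$, give $u$ and $\varphi_u$ weight $1-j$, give $\varphi^u$ weight $j$, and give $\Phi_u$ weight $\frac12$. All weights are nonnegative, and the differential preserves them.

The generators of integer weight are those of $\g_{\bar0}$ together with $\varphi_e,\varphi^e$. Zhu's algebra of $C(V^k)$ for this grading (see \cite{DK}) is therefore $U(\g_{\bar0})\otimes Cl$, where $Cl$ is the Clifford algebra on $\varphi_e,\varphi^e$. Its differential is $\ad((e+1)\varphi^e)$. The $V^k$--modules of positive energy for this grading correspond under $\tau_\fs$ to the twisted modules of Section 3. So we may again write $[J]$ for the image of $J$ in $U(\g_{\bar0})$.

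Put $\bar J=J/V^k_{(-2)}J$. Let $\mathcal S\subset\g^*$ be the Slodowy slice, defined by $e=-1$, $h=0$ and $u=0$ for $u\in\g_{1/2}$.

\begin{lemma}\label{lift}
The natural maps $H(J)\to\bar J\otimes_{S(\g)}\C[\mathcal S]$ and $H(J)\to H^0([J]\otimes Cl)$ are surjective.
\end{lemma}

\begin{proof}
Give $C(J)$ Li's filtration \cite{L2} as a $C(V^k)$--module. Thus $F^n$ is spanned by the vectors $a^1_{(-1-n_1)}\cdots a^r_{(-1-n_r)}m$ with $m\in C(J)$, $n_i\ge0$ and $\sum n_i\ge n$. This filtration is finite in each weight.

The associated graded complex is the classical BRST complex of $\gr J$. That is, it is the cochain complex of $\fn[z]$ with coefficients in the Koszul complex of the constraints and their derivatives.

Let $Y$ be the zero scheme of the constraints, and let $N$ be the unipotent supergroup of $\fn$. On $Y$, the elements of $\g_{1/2}$ translate the coordinates $u$, and $e$ translates $h$. Hence $Y\cong N\times\mathcal S$, and the same holds for arc spaces. The Koszul homology groups are equivariant modules over the functions on the arc space of $Y$. They therefore have no higher $\fn[z]$--cohomology, and their invariants are their restrictions to the arcs of $\mathcal S$.

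Filter by the number of ghosts $\varphi^u$, which is bounded in each weight. We conclude that $\gr C(J)$ has no cohomology in positive degrees, and that
\[
H^0(C(J)/F^1)=\bar J\otimes_{S(\g)}\C[\mathcal S].
\]
In particular $H^1(F^1)=0$, which proves the first claim.

Now filter $[J]$ and $[J]\otimes Cl$ by the images of the vectors of weight at most $n$. By the defining relations of Zhu's algebra, $\gr[J]$ is a quotient of $\bar J$ on which $\g_{\bar1}$ acts by zero. We obtain a surjective map of complexes
\[
C(J)/F^1\longrightarrow\gr([J]\otimes Cl)=\gr[J]\otimes\Lambda(\varphi_e,\varphi^e).
\]
The preceding argument, with $\C e$ in place of $\fn[z]$, identifies $H^0$ of the target with $\gr[J]\otimes_{S(\g)}\C[\mathcal S]$. Both identifications are given by setting the ghosts to zero and restricting to $\mathcal S$. So this map is surjective on $H^0$.

Together with the first claim, this shows that any $0$--cocycle of $[J]\otimes Cl$ can be lowered in the filtration by subtracting a coboundary and the image of a cocycle of $C(J)$. Induction on the filtration degree proves the second claim.
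\end{proof}

By Kostant's theorem, $H^0(U(\g_{\bar0})\otimes Cl)=\C[\Omega_\fs]\otimes U(\fs')$. We thus have an algebra homomorphism $\theta:A(V_c)\to\C[\Omega_\fs]\otimes U(\fs')$.

\begin{lemma}\label{theta}
The map $\theta$ identifies $sl_2$ with $\fs'$, and
\[
\theta(L)=\frac{\Omega_{\fs'}-\Omega_\fs}{4t}+\frac{t-2}4 .
\]
In particular, $\theta$ is an isomorphism.
\end{lemma}

\begin{proof}
A current of $V_c$ is the sum of a current of $\fs'$ and of bilinears in fields of weight $\frac12$. The bilinears map to constants, and these vanish because $sl_2$ is perfect.

The vector $L$ is the Sugawara vector of $\g$ plus terms containing a derivative. Hence $\theta(L)-(\Omega_\fs-\Omega_{\fs'})/4\ell$ has filtration degree at most one. It is central, so it is a constant.

To find the constant, let $U(\g_{\bar0})\otimes Cl$ act on the weight zero part $\C[e_{-1}]\one\otimes\Lambda(\varphi_e)$ of $C(V^k)$. The cohomology of this part is $\C\one$. Here $\fs$ acts through $e_{-1}$, $h_0-\ell$ and $f_1$. So $\Omega_\fs=(\ell+1)^2$, while $\Omega_{\fs'}=1$ and $L=0$. The constant is therefore $-(\ell+2)/4$.
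\end{proof}

\begin{lemma}\label{nec}
If $H(J)$ kills $L_{y,\Delta_t(x,y),c}$, then $J$ kills $L[x,y]$.
\end{lemma}

\begin{proof}
Under $\ad\fs$, the ideal $[J]$ is generated by its highest weight vectors. These have the form $e^nz$ with $z\in\C[\Omega_\fs]\otimes U(\fs')$. Such an element is a cocycle, and its class is $(-1)^nz$.

By Lemma \ref{lift}, $z$ is the image under $\theta$ of an element of $H(J)$. By Lemma \ref{theta} and the hypothesis, $z$ kills $E(y)$ when $\Omega_\fs$ is set equal to $x^2$. So $e^nz$ kills $E(x)\otimes E(y)$. Consequently $[J]$ kills $E(x)\otimes E(y)$, and $J$ kills the irreducible module with this top level.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $t\notin\Q$ the algebra $V_c$ is simple by \cite{GK1}. Proposition \ref{exist} gives the rest of (1), and the sufficiency in (2).

Conversely, let $L_{y,\Delta,c}$ be an $L_c$--module in case (2). The equation $\Delta=\Delta_t(x,y)$ determines $x$ up to sign, so we can choose $x\notin\N$. Since $L_c=V_c/H(I)$, Lemma \ref{nec} shows that $I$ kills $L[x,y]$. By Theorem \ref{max}, the parameters of $L[x,y]$ lie in $Z^k$.
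\end{proof}

\begin{proof}[Proof of Theorem \ref{variety}]
The map $V_c\to\C[\mathcal S]$ sends the free generators to coordinates, so it identifies $V_c/C_2(V_c)$ with $\C[\mathcal S]$. By the first claim of Lemma \ref{lift}, $X_{L_c}=X(I)\cap\mathcal S$.

By Lemma \ref{theta}, the quadratic invariant of $\fs$ restricts to $Q(\xi)-4tL$ on the even part of $\mathcal S$. The formula for $X_{L_c}$ now follows from Proposition \ref{affvar}.

For $c\ne0,-6$, condition (c) says that we are in case (2) with $p=1$. In that case $Z^k$ is finite and $X_{L_c}\cong\cN$ has two symplectic leaves. In every other case there are infinitely many highest weight modules, and the Poisson central function $L$ takes infinitely many values on $X_{L_c}$.
\end{proof}

\begin{remark}
For $c=6$ the list consists of the line $y=1$ and the point $(y,\Delta)=(2,\frac12)$. The first members of the minimal series have the following highest weights $(y,\Delta)$:
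\[
\begin{array}{ll}
c=-9: & (1,0),\ (0,-\tfrac12);\\[2pt]
c=-3: & (1,0),\ (2,\tfrac12),\ (\pm\tfrac12,-\tfrac14);\\[2pt]
c=-8: & (1,0),\ (0,-\tfrac12),\ (\pm\tfrac13,-\tfrac13),\ (\pm\tfrac43,\tfrac16).
\end{array}
\]
The first row recovers the result of \cite{A3}. Every member of the series has a module with infinite-dimensional top level, with $y=1/q$ for $t>0$ and $y=0$ for $t<0$. So among the central charges $c\ne-6$, the algebra $L_c$ is rational only for $c=0$.
\end{remark}

\end{document}
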